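\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\hO}{\widehat{\mathbb{O}}}
\newcommand{\bO}{\overline{\mathbb{O}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\title{Symplectic resolutions of nilpotent Slodowy slices in classical types}
\author{Claude}
\date{Autonomous unpublished manuscript}

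\begin{document}

\begin{abstract}
Let $\OO$ be a nilpotent orbit in a complex orthogonal or symplectic Lie algebra, and let $S$ be the Slodowy slice at a point $e\in\bO$. For $e=0$, the existence of a symplectic resolution of $S\cap\bO$ was decided by Fu, and a $\QQ$-factorial terminalization was constructed by Namikawa. We solve both problems for every $e$. Namely, we give a criterion for the existence of a resolution in terms of the two partitions, and we obtain a $\QQ$-factorial terminalization from the birational induction of a cover of $\OO$ that depends on $e$. We also decide which slices in affinizations of covers of $\OO$ have symplectic resolutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the special orthogonal or symplectic group of a complex vector space $V$, with Lie algebra $\fg$. Fix a nilpotent orbit $\OO\subset\fg$, an element $e\in\bO$, and a Slodowy slice $S$ at $e$. The normalization $X$ of an irreducible component of $S\cap\bO$ is a conical symplectic singularity. Such varieties describe the local structure of $\bO$, and they are basic examples in symplectic duality, see \cite[Section 7]{Ma}. We ask whether $X$ has a symplectic resolution and, if not, what its $\QQ$-factorial terminalization is. In type A a resolution always exists, so we leave that type aside.

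For $e=0$ the answers are known. Fu \cite{Fu03} classified the orbit closures with a symplectic resolution. Terminalizations were constructed by Namikawa \cite{Na09} in classical types and by Fu \cite{Fu10} in exceptional types; see also \cite{Lo22}. Matvieievskyi \cite{Ma} and Namikawa \cite{Na22} extended this to covers of orbits. For $e\ne0$, a resolution of $\bO$ restricts to one of $X$, and several families of slices are understood. Among them are minimal degenerations \cite{KP,FJLS}, slices in the nilpotent cone \cite{LNS}, and slices in special pieces \cite{JLSY}. To our knowledge, no criterion was available for a general pair $(\OO,e)$. The problem does not reduce to the case $e=0$: a terminalization of $\bO$ may stop being $\QQ$-factorial after restriction to $S$.

We answer the first question in Theorem \ref{thm:res} and the second in Theorem \ref{thm:term}. Theorem \ref{thm:cover} answers the first question for slices in all $G$-equivariant covers of $\OO$. We do not treat exceptional types, where Theorem \ref{thm:term} fails.

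The key idea comes from \cite{Ma}. Birational induction of orbit covers produces crepant partial resolutions, and it carries singularities, together with their monodromy, from a Levi subalgebra to $\fg$. In \cite{Ma} this is applied to leaves of codimension $2$, and we apply it at an arbitrary point. The same $X$ is a slice in several covers of $\OO$, and a larger cover may be induced from a smaller Levi subalgebra. So we alternately enlarge the cover and shrink the Levi subalgebra. Two more ingredients are needed. The first is that each resulting variety has a deepest stratum, which we compute (Proposition \ref{prop:deep}). The second is that $\QQ$-factoriality can be tested in codimension $6$ (Proposition \ref{prop:six}). There we adapt to the Kraft--Procesi variety the use of Grothendieck's theorem on complete intersections made by Kaledin, Lehn and Sorger \cite{KLS}.

The paper is organized as follows. In Section \ref{s:orbits} we fix notation and state the results. Section \ref{s:gen} collects facts on symplectic singularities, and Section \ref{s:local} describes the local structure of orbit closures. In Section \ref{s:models} we restrict generalized Springer morphisms to $S$. Theorems \ref{thm:res} and \ref{thm:term} are proved in Section \ref{s:closures}, and Theorem \ref{thm:cover} in Section \ref{s:covers}.

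\section{Nilpotent orbits and their slices}\label{s:orbits}

\subsection{Partitions and covers}
The form on $V$ satisfies $\langle u,w\rangle=\epsilon\langle w,u\rangle$. We call an integer $j\ge0$ \emph{symmetric} if $\epsilon(-1)^j=1$, and \emph{skew} otherwise. If $y\in\fg$ is nilpotent of Jordan type $\lambda$, then the form $\beta_j^y(u,w)=\langle u,y^jw\rangle$ is symmetric or skew accordingly. Its rank is
\[
r_j(\lambda)=\sum_h\max(\lambda_h-j,0).
\]
The multiplicity of a part $j\geq1$ is $m_j(\lambda)=r_{j-1}(\lambda)-2r_j(\lambda)+r_{j+1}(\lambda)$. A partition of $\dim V$ is a Jordan type in $\fg$ if and only if $m_j$ is even for all symmetric $j$, or equivalently $r_j$ is even for all skew $j$. The dominance order $\mu\le\lambda$ means that $r_j(\mu)\le r_j(\lambda)$ for all $j$.

Let $v=(v_j)_{j\ge0}$ be a finitely supported sequence of nonnegative integers, with $v_0=0$ and with $v_j$ even for skew $j$. We write $\nu-v$ for the Jordan type with ranks $r_j(\nu)-v_j$. It exists precisely when the numbers
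\begin{equation}\label{eq:mult}
m_j(\nu-v)=m_j(\nu)+2v_j-v_{j-1}-v_{j+1}\qquad(j\ge1)
\end{equation}
are nonnegative. We denote by $\alpha_j$ the sequence with a single $1$ in position $j$.

An $\mathfrak{sl}_2$-triple through $y$ gives $V=\bigoplus_pM_p\otimes J_p$, where $J_p$ is a Jordan block of size $p$. The space $M_p$ is symplectic for symmetric $p$ and orthogonal for skew $p$. We put $K_p=\ker y\cap\im y^{p-1}$, so that $K_p/K_{p+1}\simeq M_p$.

By a \emph{cover} we always mean a connected $G$-equivariant cover. Covers of $\OO=Gy$ correspond to subgroups of the component group $\pi_1^G(\OO)$ of the stabilizer of $y$. If there are $a$ distinct nonzero skew parts, this group has order $2^a$ for $Sp$ and $2^{\max(a-1,0)}$ for $SO$. Its characters are products of the determinants $\det_p$ of the spaces $M_p$ \cite[Section 6.1]{CM}. For symmetric $l$, the orientations of the quadratic space $V/\ker y^l$ form a double cover of $\OO$, possibly split, with character
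\[
\delta_l=\prod_{p>l}{\det}_p .
\]
Thus $\det_j=\delta_{j-1}\delta_{j+1}$ for skew $j\geq 1$. A cover is universal if and only if all $\delta_l$ are trivial on it.

\subsection{Birational induction}
For a cover $\hO$ put $X(\hO)=\Spec\CC[\hO]$. Let $\bk=(k_1,\dots,k_s)$, and let $P\subset G$ be the stabilizer of an isotropic flag $U_\bullet$ with $\dim U_t/U_{t-1}=k_t$. Its Levi factor is $\prod_tGL_{k_t}\times G'$, where $G'$ is the classical group of $U_s^\perp/U_s$. Let $\fn$ be the nilradical of its Lie algebra. For a cover $\hO'$ of a nilpotent orbit of $G'$ we have the generalized Springer morphism
\[
\cY(\bk,\hO')=G\times^P(X(\hO')\times\fn)\longrightarrow\fg .
\]
A point of the source determines a flag $U_\bullet$ and an element $y\in\fg$ with $yU_t\subset U_{t-1}$. The \emph{type} of the point is the Jordan type of the operator $y'$ induced by $y$ on $U_s^\perp/U_s$.

The open $G$-orbit of $\cY(\bk,\hO')$ is a cover $\hO$, said to be \emph{birationally induced} from $(\bk,\hO')$. We use the following results of \cite[Section 4]{Ma}; for groups that are not adjoint see also \cite{LMM}.
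\begin{itemize}
\item The Springer morphism lifts to a projective birational morphism $\cY(\bk,\hO')\to X(\hO)$.
\item If $\hO$ is not birationally induced from any $((k),\hO')$, then $X(\hO)$ is terminal.
\item Let $\hO$ be birationally induced from $((k),\OO')$, where $\OO'$ is an orbit. The type of $\hO$ is obtained by adding $2$ to the first $k$ parts of the type of $\OO'$ and collapsing. If no collapse occurs, then $\hO$ is an orbit.
\item In the same situation there is a surjection $\phi:\pi_1^G(\hO)\to\pi_1^{G'}(\OO')$, and the cover of $\OO'$ with group $\Gamma$ induces the cover with group $\phi^{-1}(\Gamma)$.
\end{itemize}

\begin{lemma}\label{lem:ind}
Let $\OO$ have type $\nu$, let $j\ge1$ be skew, and let $c$ be the number of parts of $\nu$ greater than $j$.

(a) If $m_j(\nu)=0$ and $c>0$, then every cover of $\OO$ is birationally induced with $\bk=(c)$.

(b) Suppose $m_j(\nu)=2$. Let $\nu'$ be obtained by subtracting $2$ from the parts greater than $j$ and $1$ from the two parts equal to $j$. The smallest cover $\hO$ on which $\delta_{j-1}\delta_{j+1}$ is trivial is birationally induced from an orbit of type $\nu'$, with $\bk=(c+1)$. Every cover of $\hO$ is birationally induced from a cover of that orbit.
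\end{lemma}
\begin{proof}
(a) Subtract $2$ from the first $c$ parts. The resulting orbit induces $\OO$ without collapse, and it has the same number of distinct skew parts. So $\phi$ is bijective.

(b) The collapse rule shows that $\nu'$ induces $\nu$. The cover $\hO$ is a component of the variety of pairs consisting of $y\in\OO$ and an isotropic line in the plane $M_j$. The preimage $U\subset K_j$ of this line is isotropic of dimension $c+1$, and $y$ has type $\nu'$ on $U^\perp/U$. We obtain an injective equivariant map from $\hO$ to the induced cover, hence an isomorphism. Since $\nu'$ has one skew part fewer than $\nu$, counted without multiplicity, $\phi$ is again bijective.
\end{proof}

\subsection{Main results}
From now on $\OO$ has type $\lambda$ and $e\in\bO$ has type $\mu$. We complete $e$ to an $\mathfrak{sl}_2$-triple $(e,h,f)$ and put $S=e+\fg^f$. The action map $G\times S\to\fg$ is smooth, and the action $t\cdot y=t^2\operatorname{Ad}(t^{-h})y$ contracts $S$ to $e$. For a variety over $\fg$, the subscript $S$ denotes base change to $S$.

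A \emph{slice in $X(\hO)$} is a connected component of $X(\hO)_S$. It is a conical symplectic singularity. For $\hO=\OO$ we get the normalizations of the irreducible components of $S\cap\bO$, which we call \emph{slices in $\bO$}. Resolutions and terminalizations are always projective.

Extend $\lambda$ by infinitely many zeros and cut it into \emph{runs}, that is, maximal segments of parts of the same parity. A run is \emph{inner} if it is neither the first nor the last.

\begin{theorem}\label{thm:res}
A slice in $\bO$ at $e$ has a symplectic resolution if and only if every inner run $\lambda_{a+1},\dots,\lambda_b$ satisfies at least one of the following conditions.

(i) There is an integer $i$ with $\lambda_{b+1}<i<\lambda_a$ and $r_i(\lambda)=r_i(\mu)$.

(ii) The run consists of exactly two parts, and these are odd if $\fg$ is orthogonal and even if $\fg$ is symplectic.
\end{theorem}

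In particular, the answer is the same for all components of $S\cap\bO$. For $e=0$ condition (i) never holds, and we recover Fu's list.

\begin{theorem}\label{thm:term}
Let $X$ be a slice in $\bO$ at $e$. There are a sequence $\bk$ and a nilpotent orbit $\OO'$ such that a connected component of $\cY(\bk,\OO')_S$ is a $\QQ$-factorial terminalization of $X$.
\end{theorem}

The proof gives $\bk$ and $\OO'$ explicitly. The cover birationally induced from $(\bk,\OO')$ is in general nontrivial.

\begin{example}
For $\lambda=(4,1,1)$ in $\mathfrak{sp}_6$ the only inner run is $(1,1)$. The slice at $(2,2,2)$ has a resolution because the ranks $r_1$ agree. The slice at $(2,2,1,1)$ has none.

For $\lambda=(3,2,2,1,1)$ in $\mathfrak{so}_9$ the normalization of $\bO$ is $\QQ$-factorial and terminal. Nevertheless the slice at $(3,1^6)$ has a resolution. It comes from $\bk=(4)$, which induces the double cover of $\OO$.
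\end{example}

To treat covers, we define a partition $\mu_k$ by
\begin{equation}\label{eq:muk}
r_j(\mu_k)=\max\bigl(r_j(\mu)-2k,\ r_{j+2}(\mu)\bigr).
\end{equation}
Its existence in the cases we need follows from Proposition \ref{prop:deep}. Consider two operations on pairs $(\hO',\mu')$, where $\hO'$ covers an orbit of type $\nu\ge\mu'$.
\begin{itemize}
\item[(E)] If $l$ is symmetric and $r_l(\nu)=r_l(\mu')$, replace $\hO'$ by its smallest cover on which $\delta_l$ is trivial.
\item[(I)] If $\hO'$ is birationally induced from $((k),\hO'')$, replace the pair by $(\hO'',\mu'_k)$.
\end{itemize}
Operation (E) does not lower the degree, and (I) lowers the dimension of the underlying vector space. So after finitely many steps neither operation changes the pair.

\begin{theorem}\label{thm:cover}
Start from $(\hO,\mu)$ and apply (E) and (I) until the pair $(\hO',\mu')$ no longer changes. Let $\nu$ be the type of $\hO'$ and write $\mu'=\nu-v$. A slice in $X(\hO)$ at $e$ has a symplectic resolution if and only if $\hO'$ is the universal equivariant cover, $v_j=0$ for all skew $j$, and $v_l\le2$ for all symmetric $l$.
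\end{theorem}

\begin{rmk}
Theorem \ref{thm:term} extends neither to covers nor to exceptional types. The double cover of the orbit $(2,2,2)$ in $\mathfrak{sp}_6$ is not birationally induced, and the orbit $A_1+\widetilde A_1$ in $F_4$ is rigid. Both have a slice isomorphic to the closure of the minimal orbit of $\mathfrak{sl}_4$, by Proposition \ref{prop:local} and \cite{FJLS} respectively. This variety has a small resolution.
\end{rmk}

\section{Generalities on symplectic singularities}\label{s:gen}

We rely on the following known facts.

\begin{prop}\label{prop:facts}
Let $X$ be a conical symplectic singularity, and let $Y\to X$ be a projective crepant birational morphism with $Y$ normal.

(1) $Y$ has symplectic, hence rational, singularities. It is terminal if and only if its singular locus has codimension at least $4$ \cite{Na01}.

(2) There is a small projective morphism $\widetilde Y\to Y$ with $\widetilde Y$ $\QQ$-factorial \cite[Corollary 1.4.3]{BCHM}.

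(3) If $X$ has a symplectic resolution, then all $\QQ$-factorial terminalizations of $X$ are smooth \cite[Theorem 5.5, Corollary 5.6]{Na11}.

(4) $Y$ is simply connected.
\end{prop}

For (4), note that $X$ is contractible. So a resolution of $Y$ is simply connected by \cite[Theorem 1.1]{Ta}, and its fundamental group surjects onto $\pi_1(Y)$.

For a normal variety $Y$ put $\cH=R^2\iota_*\QQ$, where $\iota:Y^{reg}\to Y$ is the inclusion. This sheaf commutes with smooth pullback, and every Weil divisor defines a global section of it. If near $p$ the variety $Y$ is the product of a smooth germ and a cone $\Sigma$, then $\cH_p=H^2(\Sigma^{reg},\QQ)$. The next lemma is standard, compare \cite{Fl}.

\begin{lemma}\label{lem:test}
Suppose $Y$ has rational singularities. A Weil divisor $D$ whose class in $\cH_p$ vanishes is $\QQ$-Cartier at $p$.
\end{lemma}
\begin{proof}
Take a small Stein neighborhood $U$ of $p$ and a resolution $\widetilde U$ that is an isomorphism over $U^{reg}$. The kernel of $H^2(\widetilde U,\QQ)\to H^2(U^{reg},\QQ)$ is spanned by exceptional divisors. So $c_1(n\widetilde D-E)=0$ for some $n>0$ and some exceptional divisor $E$, where $\widetilde D$ is the strict transform. As $H^1(\widetilde U,\mathcal O)=0$, the divisor $n\widetilde D-E$ is principal. Hence so is $nD|_U$.
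\end{proof}

\begin{cor}\label{cor:obstr}
In Proposition \ref{prop:facts}, suppose that $Y$ is terminal and has a singular point $p$ with $\cH_p=0$. Then $X$ has no symplectic resolution.
\end{cor}
\begin{proof}
The image in $Y$ of a relatively ample divisor on $\widetilde Y$ is $\QQ$-Cartier at $p$. So the small morphism $\widetilde Y\to Y$ is an isomorphism near $p$, and $\widetilde Y$ is a singular $\QQ$-factorial terminalization of $X$.
\end{proof}

\section{Local structure of orbit closures}\label{s:local}

A partition $\nu$ \emph{has no gaps} if every $j$ with $1\le j\le\nu_1$ is a part of $\nu$. It \emph{has no skew gaps} if this holds for all skew $j$. In this section $\OO_\nu\subset\fg$ is an orbit whose type has no skew gaps. It is not very even, so $\bO_\nu$ consists of all nilpotent elements of type at most $\nu$.

\subsection{The Kraft--Procesi variety}
Put $V_0=V$. For $j\geq1$ let $V_j$ be a space of dimension $r_j(\nu)$ with a nondegenerate form of the same symmetry as $\beta_j$. Let $H$ be the product of the full isometry groups of the $V_j$, $j\ge1$. The zero fiber of the moment map for $H$ on $\bigoplus_{j\ge1}\Hom(V_{j-1},V_j)$ is
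\[
Z=\{(A_j)\mid A_jA_j^*=A_{j+1}^*A_{j+1}\text{ for all }j\ge1\}.
\]
Put $\Theta=A_1^*A_1:Z\to\fg$.

\begin{theorem}[{\cite[Sections 5 and 16]{KP}}]\label{thm:KP}
The variety $\bO_\nu$ is normal. The scheme $Z$ is a reduced complete intersection, and $\Theta$ identifies $Z/\!/H$ with $\bO_\nu$. The preimage of an orbit of codimension $2d$ has codimension at least $d$ in $Z$.
\end{theorem}

Normality holds because a degeneration of type (e), the only obstruction found in \cite{KP}, requires a skew gap. Note that $\beta_j^y$, for $y=\Theta(A)$, is the pullback of the form on $V_j$ under $B_j=A_j\cdots A_1$.

\begin{lemma}\label{lem:stab}
Let $y$ have type $\nu-v$. The stabilizer $K$ of a point of the closed orbit in $\Theta^{-1}(y)$ is the product of the isometry groups of nondegenerate subspaces $V_j''\subset V_j$ of dimensions $v_j$.
\end{lemma}
\begin{proof}
Realize $V_j$ as the orthogonal sum of $V/\ker y^j$ and a space of dimension $v_j$. The projections $V/\ker y^{j-1}\to V/\ker y^j$, extended by zero, give a point of $\Theta^{-1}(y)$ with $\rk A_j=\rk y^j$. So $\rk A_j\le\rk y^j$ on the closed orbit.

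Since $\beta_j^y$ has rank $\rk y^j$, it follows that on the closed orbit $\im A_j=\im B_j$ is nondegenerate of dimension $\rk y^j$. Let $V_j''=\ker A_j^*$ be its orthogonal complement. The equations of $Z$ give $A_{j+1}V_j''\subset\im A_{j+1}\cap\ker A_{j+1}^*=0$. So the isometries of the $V_j''$ fix the point. Conversely, the stabilizer acts trivially on each $\im B_j$.
\end{proof}

\subsection{Local models}
Let $z$ be a point of this closed orbit. By the symplectic slice theorem \cite{Lo06}, a saturated analytic neighborhood of $Hz$ in $Z$ is isomorphic to one of $H/K$ in $H\times^KZ_N$. Here $N=(\mathfrak hz)^\perp/\mathfrak hz$, and $Z_N\subset N$ is the zero fiber of the moment map for $K$. As a $K$-module, $N$ is obtained from $\bigoplus\Hom(V_{j-1},V_j)$ by removing two copies of $\mathfrak h/\mathfrak k$. So, up to a trivial summand that we discard,
\[
N=\bigoplus_{j\ge1}\bigl(V_j''\otimes V_{j+1}''\ \oplus\ V_j''\otimes M_j\bigr),\qquad\dim M_j=m_j(\nu-v).
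\]
This is the orthosymplectic quiver description of slices, compare \cite{Li}.

Over $\OO_\nu$ the map $B_l$ identifies $V/\ker y^l$ with $V_l$. Hence the double cover $\delta_l$ is locally given by the determinant character of $O(V_l'')$. For a cover $\hO$ of $\OO_\nu$, let
\[
I\subset K/K^\circ=\prod_{l\text{ symmetric},\ v_l>0}\{\pm1\}
\]
be the common kernel of the characters that correspond to those products of the $\delta_l$ which are trivial on $\hO$. Let $\Sigma$ be the normalization of $Z_N/\!/K^\circ$. If $\Sigma$ is connected, then near any point $p$ over $y$ the variety $X(\hO)$ is the product of a smooth germ and $\Sigma/I$. The group $I$ acts symplectically, hence freely in codimension $1$. Therefore $\cH_p=H^2(\Sigma^{reg},\QQ)^I$, and $p$ is singular if $\Sigma$ is singular. For the trivial cover $I=K/K^\circ$.

\begin{prop}\label{prop:local}
Let $p\in X(\hO)$ be a point of type $\nu-v$.

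(a) Suppose $v=2\alpha_j+\sum_{l\in J}\alpha_l$, where $j$ is skew and $J\subset\{j-1,j+1\}$. Then $p$ is singular. We have $\cH_p=0$ if $m_j(\nu)\neq2$, and also if the cover is trivial and $J\ne\emptyset$.

(b) Suppose $v_j=0$ for all skew $j$. Then $\Sigma=\prod_lC_l$, the product over symmetric $l$ with $v_l>0$, and $\dim M_l=m_l(\nu)+2v_l$. If $v_l=1$, then $C_l=M_l$. If $v_l=2$, then $C_l$ is the closure of the minimal orbit of $\mathfrak{sl}(M_l)$. If $v_l=3$, then $C_l$ is singular and $H^2(C_l^{reg},\QQ)=0$.
\end{prop}
\begin{proof}
(a) Here $K^\circ=Sp_2$ and $N=\CC^2\otimes(M_j\oplus\CC^J)\oplus\bigoplus_{l\in J}M_l$. By \eqref{eq:mult}, the space $M_j\oplus\CC^J$ has dimension $n=m_j(\nu)+4\ge5$. So $\Sigma$ is the product of $\bigoplus_{l\in J}M_l$ and the closure of the minimal orbit of $\mathfrak{so}_n$.

The second rational cohomology of this orbit vanishes unless $n=6$. For $n=6$ it is spanned by the two spin weights modulo their sum, so a reflection in $O_6$ acts on it by $-1$. For $l\in J$ the generator of $O(V_l'')$ acts through such a reflection.

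(b) Here $C_l$ is the normalized Hamiltonian reduction of $V_l''\otimes M_l$ by $SO(V_l'')$. This gives the first two cases. For $v_l=3$ we get the affinization of the double cover of the orbit $(2^3,1^{m_l(\nu)})$ of $\mathfrak{sp}(M_l)$. The reductive part of its stabilizer is semisimple, so $H^2$ vanishes. It is singular because it has the singularities of the case $v_l=2$.
\end{proof}

\subsection{Divisors on orbit closures without gaps}

\begin{lemma}\label{lem:list}
Suppose $\nu$ has no gaps. Then the boundary of $\OO_\nu$ has codimension at least $4$. If an orbit of type $\nu-v$ has codimension $4$ or $6$, then $v$ is $\alpha_l$, $2\alpha_j$ or $2\alpha_j+\alpha_l$. Here $l$ is symmetric, $j$ is skew, and $|j-l|=1$ in the last case.
\end{lemma}
\begin{proof}
The dimension formula \cite[Theorem 6.1.3]{CM} gives the codimension as
\[
\sum_jv_j\bigl(m_j(\nu)+\epsilon(-1)^j\bigr)+q,\qquad q=\sum_jv_j^2-\sum_jv_jv_{j+1}.
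\]
If $v_j>0$, then $j<\nu_1$. So a symmetric $l$ contributes at least $3v_l$ to the first sum, and a skew $j$ contributes at least $0$. Also $q\ge1$ for $v\neq0$. Hence codimension at most $6$ forces the sum of the $v_l$ over symmetric $l$ to be $0$ or $1$.

If it is $0$, then $q=\sum v_j^2\leq6$, so $v=2\alpha_j$ and $q=4$. If it is $1$, with $v_l=1$, then $q\le3$. The index $l$ contributes $1$ to $q$. A nonzero $v_j$ with $j$ skew contributes at least $4$, unless $v_j=2$ and $|j-l|=1$, when it contributes $2$. This gives the list. In each case the codimension is at least $4$.
\end{proof}

\begin{prop}\label{prop:six}
Let $T\to\bO_\nu$ be a smooth morphism, and let $T'\subset T$ be the preimage of the union of the orbits of codimension at most $6$. A Weil divisor $D$ on $T$ that is $\QQ$-Cartier on $T'$ is $\QQ$-Cartier.
\end{prop}
\begin{proof}
We may assume that $T$ is affine and $D$ is Cartier on $T'$. The scheme $Z_T=Z\times_{\bO_\nu}T$ is a local complete intersection with $Z_T/\!/H=T$. By Theorem \ref{thm:KP}, the complement of the preimage $Z_{T'}$ of $T'$ has codimension at least $4$.

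Local complete intersections of dimension at least $4$ are parafactorial \cite[XI, 3.13]{SGA2}. So the pullback of $\mathcal O(D)$ to $Z_{T'}$ extends uniquely to a line bundle $\mathcal M$ on $Z_T$, and its $H$-linearization extends too. By Lemma \ref{lem:stab}, the stabilizers of points with closed orbits are products of full orthogonal and symplectic groups. Their characters have order at most $2$. By Kempf's descent lemma \cite[Theorem 10.3]{Al}, $\mathcal M^{\otimes2}$ descends to a line bundle on $T$. It agrees with $\mathcal O(2D)$ on $T'$, so $2D$ is Cartier.
\end{proof}

\section{Generalized Springer morphisms over a slice}\label{s:models}

In this section $\hO'$ covers an orbit of type $\nu$, and $Y$ is a connected component of $\cY(\bk,\hO')_S$.

\subsection{The deepest stratum}
Let $P_0$ be the kernel of $P\to G'$, and put $\mathcal T=G\times^{P_0}(X(\hO')\times\fn)$. This is a $G'$-torsor over $\cY(\bk,\hO')$ with a smooth $G$-invariant morphism to $X(\hO')$. The map $G\times\mathcal T_S\to\mathcal T$ is smooth, so $\mathcal T_S\to X(\hO')$ is smooth as well. Restricting the torsor to $Y$, we get smooth morphisms
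\begin{equation}\label{eq:roof}
Y\longleftarrow T\longrightarrow X(\hO').
\end{equation}
Thus $Y$ is normal and irreducible. Up to smooth factors, its singularities are those of $X(\hO')$ at points of the same type. The sheaf $\cH$ is locally constant on the locus of points of a fixed type.

Let $\mu_\bk$ be obtained from $\mu$ by applying \eqref{eq:muk} successively with $k=k_1,\dots,k_s$. Explicitly,
\begin{equation}\label{eq:mubk}
r_j(\mu_\bk)=\max_{R\subset\{1,\dots,s\}}\Bigl(r_{j+2|R|}(\mu)-2\sum_{t\notin R}k_t\Bigr).
\end{equation}

\begin{prop}\label{prop:deep}
Every point of $Y$ has type at least $\mu_\bk$, and $Y$ contains a point of type $\mu_\bk$. If $\nu$ has no skew gaps, then $Y$ contains points of every type $\tau$ with $\mu_\bk\le\tau\le\nu$.
\end{prop}
\begin{proof}
Let $U\subset\ker y$ be isotropic of dimension $k$, and let $y_1$ be the induced operator on $U^\perp/U$. Restricting to $U^\perp$ and dividing by $U$ lowers a rank by at most $2k$. Since $yV\subset U^\perp$ and $yU=0$, the map $y^{j+2}$ factors through $y_1^j$. Therefore
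\begin{equation}\label{eq:bound}
\rk y_1^j\ge\max(\rk y^j-2k,\ \rk y^{j+2}).
\end{equation}
All elements of $S$ satisfy $\rk y^j\ge r_j(\mu)$, so the first claim follows by iteration.

The image of $Y$ in $S$ is closed and stable under the contracting action. So $Y$ contains a connected component $F$ of the fiber over $e$. We show by induction on $s$ that any such $F$ has a point of type $\mu_\bk$. The case $s=0$ is clear.

The variety $F$ is projective and stable under the identity component of the centralizer $G_e$. Choose a point of $F$ fixed by a Borel subgroup $B$ of this group, and put $U=U_1\subset\ker e$. Use the notation $M_p$, $K_p$ for $e$.

For $p<p'$, a linear map $M_p\to M_{p'}$ and the embedding $J_p\to J_{p'}$ give an operator $\varphi$ commuting with $e$. The element $\varphi-\varphi^*$ lies in the nilradical of $\fg^e$, and $\varphi^*$ kills $\ker e$. So the Lie algebra of $B$ realizes on $\ker e$ all the maps $M_p\to M_{p'}$ with $p<p'$. It follows that $K_{p+1}\subset U\subset K_p$ for some $p$.

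The subspace $\overline U=U/K_{p+1}$ of $M_p$ is stable under a Borel subgroup of the classical group of $M_p$. Hence it is isotropic or coisotropic, and it is isotropic if $p=1$. Put $a=\dim\overline U$ and $w=\dim M_p$. Choose a basis of $M_p$ adapted to $\overline U$ and $\overline U^\perp$. On passing to $U^\perp/U$, the Jordan blocks change as follows.
\begin{itemize}
\item Blocks of size greater than $p$ are shortened by $2$, and blocks of size less than $p$ are unchanged.
\item If $2a\le w$, then $2a$ blocks of size $p$ are shortened by $1$.
\item If $2a>w$, then $2a-w$ blocks of size $p$ are shortened by $2$, and the others by $1$.
\end{itemize}
The total shortening is $2k_1$. So the induced operator $e_1$ has $\rk e_1^j=r_j(\mu)-2k_1$ for $j\le p-2$, and $\rk e_1^j=r_{j+2}(\mu)$ for $j\ge p$. For $j=p-1$ the first formula holds if $2a\le w$, and the second otherwise. Thus \eqref{eq:bound} is an equality, and $e_1$ has type $\mu_{k_1}$.

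The points over $e$ with $U_1=U$ form the fiber over $e_1$ of the Springer morphism for $U^\perp/U$ and $(k_2,\dots,k_s)$. Apply the induction hypothesis to the component of this fiber through our fixed point. That component lies in $F$, which proves the second claim.

If $\nu$ has no skew gaps, then $\bO_\nu$ is normal, so the composite $T\to X(\hO')\to\bO_\nu$ is open. Its image contains a point of type $\mu_\bk$. Such a point is a limit of points of type $\tau$, which proves the last claim.
\end{proof}

We call $j\ge0$ \emph{frozen} if $r_j(\nu)=r_j(\mu_\bk)$. By the proposition, this means that $\rk (y')^j$ is constant on $Y$. The integer $0$ and all $j\ge\nu_1$ are frozen.

\subsection{Models of a slice}
Let $X$ be a slice in $X(\hO)$. A \emph{model} of $X$ is a triple $(\bk,\hO',Y)$ as above, together with a birational morphism $Y\to X$ over $S$. The triple $(\emptyset,\hO,X)$ is a model.

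In any model $Y\to X$ is projective and crepant. Indeed, $G\times^P(\hO'\times\fn)$ is symplectic, with the Springer morphism as moment map. So its intersection $Y^\circ$ with $Y$ is symplectic, and the form is generically pulled back from $S\cap\OO$. The complement of $Y^\circ$ has codimension at least $2$ by \eqref{eq:roof}. If $X(\hO')$ is terminal, then so is $Y$.

\begin{prop}\label{prop:moves}
Let $(\bk,\hO',Y)$ be a model of $X$.

(1) Let $\chi$ be a product of characters $\delta_l$ with $l$ symmetric and frozen. Let $\hO''$ be the smallest cover of $\hO'$ on which $\chi$ is trivial. Then $X$ has a model with data $(\bk,\hO'')$.

(2) If $\hO'$ is birationally induced from $((k),\hO'')$, then $X$ has a model with data $((\bk,k),\hO'')$.
\end{prop}
\begin{proof}
(1) For frozen $l$ the form $\beta_l^{y'}$ has constant rank on $Y$. So its orientations form an \'etale double cover of all of $Y$. This cover splits by Proposition \ref{prop:facts}(4), and hence $\chi$ is trivial on $Y^\circ$. The part of $\cY(\bk,\hO'')_S$ lying over $Y$ is normal and finite over $Y$, and over $Y^\circ$ it is a split cover. So each of its components is isomorphic to $Y$.

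(2) There is a projective equivariant morphism $\cY((\bk,k),\hO'')\to\cY(\bk,\hO')$ that is an isomorphism on the open orbits. The open orbits remain dense after base change to $S$. So some component maps birationally onto $Y$.
\end{proof}

\section{Slices in orbit closures}\label{s:closures}

Let $X$ be a slice in $\bO$. In this section we only use models in which $\hO'=\OO_\nu$ is an orbit and $\nu$ has no gaps. They are terminal by Lemma \ref{lem:list}.

\subsection{Constructing the models}
We start from the induction considered in \cite[Section 5.1]{Ma}. Put
\[
\kappa_h=\sum_{i\ge h}\Bigl\lfloor\frac{\lambda_i-\lambda_{i+1}}2\Bigr\rfloor,\qquad\nu_h=\lambda_h-2\kappa_h,
\]
and let $\bk$ be the transpose of $\kappa$. Then $\nu$ has no gaps, and $\OO$ is induced from $(\bk,\OO_\nu)$ without collapse. By Proposition \ref{prop:moves}(2), this gives a model of $X$, which we call \emph{initial}.

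The runs of $\lambda$ are the segments on which $\nu$ is constant. So the inner runs correspond to the integers $j$ with $0<j<\nu_1$. The run corresponding to $j$ has length $m_j(\nu)$, and its parts have the parity of $j$.

\begin{lemma}\label{lem:frozen}
In the initial model, an integer $j$ with $0<j<\nu_1$ is frozen if and only if its run satisfies condition (i) of Theorem \ref{thm:res}.
\end{lemma}
\begin{proof}
Let the run be $\lambda_{a+1},\dots,\lambda_b$. Formula \eqref{eq:mubk} reads
\[
r_j(\mu_\bk)=\max_{0\le t\le\kappa_1}\bigl(r_{j+2t}(\mu)-2r_t(\kappa)\bigr).
\]
Since $\lambda_h-j-2t=(\nu_h-j)+2(\kappa_h-t)$, we have
\[
r_{j+2t}(\mu)\le r_{j+2t}(\lambda)\le r_j(\nu)+2r_t(\kappa).
\]
So $j$ is frozen if and only if both inequalities are equalities for some $t$. The second is an equality exactly when $(\nu_h-j)(\kappa_h-t)\ge0$ for all $h$, that is, when $\kappa_{b+1}\le t\le\kappa_a$. As $\nu_a=j+1$ and $\nu_{b+1}=j-1$, this says that $\lambda_{b+1}<j+2t<\lambda_a$. We get condition (i) with the extra requirement $i\equiv j\pmod2$.

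This requirement can be dropped. If (i) holds for an $i$ of the other parity, then $m_i(\lambda)=0$. By \eqref{eq:mult}, the ranks of $\lambda$ and $\mu$ then agree at $i+1$ as well, and $i+1<\lambda_a$.
\end{proof}

Call a skew integer $j\geq1$ \emph{active} in a model if $m_j(\nu)=2$ and both $j-1$ and $j+1$ are frozen. Given an active $j$, apply Proposition \ref{prop:moves}(1) to $\chi=\delta_{j-1}\delta_{j+1}$. Then apply Proposition \ref{prop:moves}(2), using Lemma \ref{lem:ind}(b). We get a model with data $((\bk,k),\OO_{\nu'})$, where $k$ and $\nu'$ are as in that lemma. We call it the \emph{refinement at $j$}. The partition $\nu'$ again has no gaps, and it is smaller than $\nu$ in size. So repeated refinement leads to a model with no active integer. Theorem \ref{thm:term} is therefore a consequence of the next proposition.

\subsection{$\QQ$-factoriality}

\begin{prop}\label{prop:Qfact}
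If a model $(\bk,\OO_\nu,Y)$, with $\nu$ without gaps, has no active integer, then $Y$ is $\QQ$-factorial.
\end{prop}
\begin{proof}
Let $D$ be a Weil divisor on $Y$. By \eqref{eq:roof}, Proposition \ref{prop:six} and Lemma \ref{lem:test}, it suffices to show that the class of $D$ in $\cH$ vanishes at all points of the types listed in Lemma \ref{lem:list}. By Proposition \ref{prop:local}, $\cH$ itself vanishes at these points, except for the types $\eta=\nu-2\alpha_j$ with $j$ skew and $m_j(\nu)=2$.

Fix such an $\eta$ occurring in $Y$. By \eqref{eq:mult}, it has no skew gaps, so $\bO_\eta$ is normal. The locus of points of $Y$ of type at most $\eta$ is then a union of connected components of $\cY(\bk,\OO_\eta)_S$. Let $W$ be one of them. It is irreducible, and its points of type $\eta$ form a connected dense open subset $W^\circ$.

Since $j$ is not active, some $l\in\{j-1,j+1\}$ is not frozen. In particular $0<l<\nu_1$. By \eqref{eq:mult} the type $\tau=\nu-2\alpha_j-\alpha_l$ exists, and $\mu_\bk\le\tau\le\eta$. Proposition \ref{prop:deep}, applied to $W$, gives a point $p\in W$ of type $\tau$.

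By Proposition \ref{prop:local}(a), the sheaf $\cH$ of $Y$ has zero stalk at $p$. So the class of $D$ vanishes in a neighborhood of $p$, and this neighborhood meets $W^\circ$. As $\cH$ is locally constant on $W^\circ$, the class vanishes on all of $W^\circ$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:res}}
By Lemma \ref{lem:frozen}, the condition of the theorem says that the initial model has the following property.
\begin{itemize}
\item[$(*)$] Every $j$ that is not frozen is skew and has $m_j(\nu)=2$.
\end{itemize}

Suppose that $(*)$ fails at $j$. Put $\tau=\nu-\alpha_j$ if $j$ is symmetric, and $\tau=\nu-2\alpha_j$ if $j$ is skew. This type exists because $\nu$ has no gaps, and $\tau\ge\mu_\bk$. By Proposition \ref{prop:deep}, $Y$ has a point $p$ of type $\tau$. In the symmetric case the singularity at $p$ is $M_j/\{\pm1\}$, by Proposition \ref{prop:local}(b). In the skew case $m_j(\nu)\ne2$, and Proposition \ref{prop:local}(a) applies. In both cases $p$ is singular and $\cH_p=0$. By Corollary \ref{cor:obstr}, $X$ has no symplectic resolution.

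Now suppose that a model satisfies $(*)$, and that $j$ is not frozen. Then $j$ is active. For the refinement at $j$ we have
\[
r_i(\nu')=r_i(\nu)-2k\quad(i<j),\qquad r_i(\nu')=r_{i+2}(\nu)\quad(i\ge j).
\]
Let $i$ be an integer that is not frozen in the refinement. If $i<j$, then by \eqref{eq:muk} it was not frozen before. So it is skew, and $m_i(\nu')=m_i(\nu)=2$. If $i\ge j$, then $i+2$ was not frozen before. So $i$ is skew, and $m_i(\nu')=m_{i+2}(\nu)=2$. Thus the refinement satisfies $(*)$.

After finitely many refinements all integers are frozen. Then every point of $Y$ has type $\nu$, so $Y=Y^\circ$ is a symplectic resolution of $X$. \qed

\section{Slices in covers}\label{s:covers}

We prove Theorem \ref{thm:cover}. Let $X$ be a slice in $X(\hO)$. By Proposition \ref{prop:moves}, the final pair in the theorem comes from a model $(\bk,\hO',Y)$ of $X$ with $\mu_\bk=\mu'=\nu-v$. Since (I) does not apply, $Y$ is terminal, and $\nu$ has no skew gaps by Lemma \ref{lem:ind}(a). Since (E) changes nothing, $\delta_l$ is trivial on $\hO'$ whenever $v_l=0$. By Proposition \ref{prop:deep}, $Y$ has points of every type $\nu-v'$ with $v'\le v$.

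\subsection{Necessity}
Assume that $X$ has a symplectic resolution. By Corollary \ref{cor:obstr}, $Y$ has no singular point $p$ with $\cH_p=0$. We use this three times.

First, let $j$ be skew with $v_j>0$. Let $J$ be the set of $l\in\{j-1,j+1\}$ with $v_l>0$, and put $v'=2\alpha_j+\sum_{l\in J}\alpha_l$. If $l=j\pm1$ is positive and $v_l=0$, then $m_l(\nu)\ge v_j\ge2$ by \eqref{eq:mult}. Together with the absence of skew gaps, this shows that $\nu-v'$ exists. Proposition \ref{prop:local}(a) now forces $m_j(\nu)=2$.

Second, let $J$ be the set of all symmetric $l$ with $v_l>0$, and put $v'=\sum_{l\in J}\alpha_l$. For skew $j$, either $m_j(\nu)=2$, or $v_j=0$ and $m_j(\nu)\ge v_{j-1}+v_{j+1}$. So $\nu-v'$ exists. At a point of this type the singularity is $(\bigoplus_{l\in J}M_l)/I$, and $I$ acts faithfully. Hence $I$ is trivial. As the $\delta_l$ with $l\notin J$ are trivial on $\hO'$, it follows that all $\delta_l$ are. So $\hO'$ is universal. By Lemma \ref{lem:ind}(b), no skew $j$ has $m_j(\nu)=2$, and the first step gives $v_j=0$ for all skew $j$.

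Third, suppose that $v_l\ge3$. Then $\nu-3\alpha_l$ exists by \eqref{eq:mult}, and Proposition \ref{prop:local}(b) gives a singular point with $\cH_p=0$. So $v_l\le2$ for all symmetric $l$.

\subsection{Sufficiency}
Assume the conditions of the theorem. For a point $p\in Y$ of type $\nu-v'$, let $J(p)$ be the set of $l$ with $v'_l=2$. By Proposition \ref{prop:local}(b), near $p$ the variety $Y$ is the product of a smooth germ and the cones $C_l$, $l\in J(p)$. Each $C_l$ has two small resolutions, both cotangent bundles of a projective space. The space $\cH_p$ has a basis indexed by $J(p)$, given by the weights of the groups $SO(V_l'')\simeq\CC^\times$. We show that these local classes come from divisors on $Y$.

\begin{lemma}\label{lem:global}
Let $v_l=2$. There is a Weil divisor $D_l$ on $Y$ whose class in $\cH_p$ is, up to sign, the basis vector indexed by $l$ if $l\in J(p)$, and is zero otherwise.
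\end{lemma}
\begin{proof}
By Jouanolou's trick, there is an affine variety that is a Zariski locally trivial bundle of affine spaces over $Y$. Passing to it changes neither the class group nor the local classes. So we may assume that subbundles have complements.

Put $\cV_t=U_t^\perp/U_t$, with the induced operator $y_t$. Let $i$ be symmetric. We have two ways of mapping $\cV_{t-1}$ compatibly with forms.
\begin{itemize}
\item The map $\sqrt{-1}\,y_{t-1}:\cV_{t-1}\to\cV_t$ pulls $\beta_i^{y_t}$ back to $\beta_{i+2}^{y_{t-1}}$.
\item Write $\cV_{t-1}=(U_t/U_{t-1})^\perp\oplus\mathcal C$ and $\beta=\beta_i^{y_{t-1}}$. The map
\[
u+c\longmapsto\bigl(\bar u,\ c,\ \beta(u+\tfrac12c,\cdot)|_{\mathcal C}\bigr)\in\cV_t\oplus\mathcal C\oplus\mathcal C^*
\]
pulls the sum of $\beta_i^{y_t}$ and the hyperbolic form back to $\beta$.
\end{itemize}
Choose $R$ attaining the maximum in \eqref{eq:mubk} for $j=l$, and put $i=l+2|R|$. Compose maps of the first kind for $t\in R$ and of the second kind for $t\notin R$. We get a map $\psi:V\to\cV_s\oplus\mathcal N$, where $\mathcal N$ is hyperbolic of rank $2\sum_{t\notin R}k_t$. It pulls the sum of $\beta_l^{y'}$ and the hyperbolic form back to $\beta_i^y$.

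Let $E\subset V$ be an $h$-stable complement to $\ker e^i$. The Gram determinant of $\beta_i^y$ on $E$ is homogeneous for the contracting action on $S$, and it is nonzero at $e$. So it is a nonzero constant. Over $Y^\circ$, the map $\psi$ therefore embeds $E$ as a nondegenerate subbundle of $(\cV_s/\ker (y')^l)\oplus\mathcal N$. Its orthogonal complement $\mathcal Q$ has rank $r_l(\nu)-r_l(\mu')=2$. It is oriented because $\delta_l$ is trivial on $\hO'$. Hence $\mathcal Q=\mathcal L\oplus\mathcal L^{-1}$ with $\mathcal L$ isotropic. Let $D_l$ be a divisor representing $\mathcal L$.

To find its local class, pull back to $T\times_{\bO_\nu}Z$. There $B_l$ and $\psi$ embed $E$ as a nondegenerate subbundle of $V_l\oplus\mathcal N$ at every point. So $\mathcal Q$ extends to an $H$-equivariant bundle on this whole scheme. Take a point with closed orbit over $p$. Its stabilizer $K$ acts trivially on $E$ and on $\mathcal N$. Therefore the fiber of $\mathcal Q$ is the sum of $V_l''$ and a trivial representation. Near a closed orbit an equivariant bundle is determined by this fiber. So $\mathcal L$ is locally given by a weight $\pm1$ of $SO(V_l'')$ if $\dim V_l''=2$, and it is locally trivial otherwise.
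\end{proof}

Let $\widetilde Y\to Y$ be a small $\QQ$-factorial modification, and fix $p\in Y$. Take a relatively ample divisor on $\widetilde Y$ and add small rational multiples of the strict transforms of the $D_l$. By Lemma \ref{lem:global}, we obtain a relatively ample divisor whose image $D$ in $Y$ has all its coordinates in $\cH_p$ nonzero.

Since the modification is small, $\widetilde Y=\operatorname{Proj}\bigoplus_n\mathcal O_Y(nD)$. Near $p$, a suitable product of small resolutions of the cones $C_l$ is another small modification on which $D$ is relatively ample. So it coincides with $\widetilde Y$ there. Thus $\widetilde Y$ is smooth, and it is a symplectic resolution of $X$. This completes the proof of Theorem \ref{thm:cover}. \qed

\end{document}
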